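\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Real zeros of sums of square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_1, \ldots, P_k$ be real polynomials of degree at most $d$ which are positive on an interval. Kayal and Saha showed that any one zero of a nonzero linear combination of the $\sqrt{P_i}$ has multiplicity $O(k^2 d)$. For the total number of zeros on the interval, the Wronskian method gives $O(k^3 d)$.

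We close the gap between these two estimates: there are at most $k-1+k(k-1)(d-1)$ zeros, counted with multiplicity. If the coefficients are allowed to be polynomials of degree at most $\delta$, then the bound increases by $k\delta$, and this dependence on $\delta$ is optimal. The proof turns a surplus of real zeros into a subharmonic function which violates the maximum principle.

In the last section we apply the same argument to algebraic functions all of whose branches are real. For example, a nonzero linear combination of the analytic eigenvalue branches of an $n \times n$ Hermitian pencil has at most $n^3+n$ real zeros.
\end{abstract}

\maketitle

\section{Introduction and Summary of Results}

Take two polygons with $k$ edges between them, and let their vertices move along polynomial trajectories. How many times can the two perimeters be equal? The difference of the perimeters has the form
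\begin{equation} \label{basic sum}
f(x) = c_1 \sqrt{P_1(x)} + c_2 \sqrt{P_2(x)} + \cdots + c_k \sqrt{P_k(x)},
\end{equation}
where the $c_i$ are real numbers and the $P_i$ are real polynomials, say of degree at most $d$. So we are asking how many real zeros such a function can have.

Clearing the radicals gives a bound which is exponential in $k$. Wronskians do much better. Voorhoeve and van der Poorten \cite{VP}, and later Koiran, Portier and Tavenas \cite{KPT}, bound the number of zeros of a sum of $k$ functions in terms of the zeros of the Wronskians of the first $j$ summands, for $j = 1, \ldots, k$. In our case the $j$th Wronskian has $O(j^2 d)$ zeros, so $f$ has $O(k^3 d)$. Binyamini, Kiro, Logunov, Novikov and Zakharov \cite{BKLNZ} have recently taken up the problem of counting real zeros of sums of radicals. When the $P_i$ are positive quadratics, they prove the bound $2k$, answering a question of Alon. For general $d$, we know of no published bound which is better than cubic in $k$.

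More is known about a single zero. Kayal and Saha \cite{KS} showed that its multiplicity is $O(k^2 d)$; for this, only the last of the $k$ Wronskians is needed. The problem we solve is whether an estimate of this strength holds for all of the real zeros together. (See \cite{Mou} for the same question, comparing multiplicities with numbers of real solutions, in the setting of sparse systems.)

In all of the following theorems, $I \subseteq \RR$ is an open interval, possibly unbounded, and $Z(f)$ is the number of zeros of $f$ in $I$, counted with multiplicity.

\begin{theorem} \label{thm poly}
Let $d \geq 1$. Let $P_1, \ldots, P_k$ be real polynomials of degree at most $d$ which are positive on $I$, and let $Q_1, \ldots, Q_k$ be real polynomials of degree at most $\delta$. If $f = \sum Q_i \sqrt{P_i}$ is not identically zero, then
$$Z(f) \leq k(\delta+1) - 1 + k(k-1)(d-1).$$
In particular, a nonzero function of the form \eqref{basic sum} has at most $k-1+k(k-1)(d-1)$ zeros in $I$.
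\end{theorem}

For generic $P_i$, the functions $f$ in Theorem~\ref{thm poly} form a vector space of dimension $k(\delta+1)$, so we can prescribe $k(\delta+1)-1$ of their zeros. The theorem says that the number of further zeros is bounded independently of $\delta$. For $d=1$ the bound is attained.

We do not determine the true order of growth in $k$. For $\delta=0$, it lies between $kd$ (Example~\ref{lower}) and $k^2 d$. Any improvement in the exponent of $k$ in Theorem~\ref{thm poly} would also improve the Kayal--Saha estimate for real data.

Theorem~\ref{thm poly} follows from a more precise statement, which depends on the zeros and poles of the radicands only through the number of places where they occur. Let $R_1, \ldots, R_k$ be real rational functions which are finite and positive on $I$, and let $\delta_1, \ldots, \delta_k$ be nonnegative integers. For $p \in \PP^1$, set
$$n_i(p) = \tfrac{1}{2} \ord_p R_i \quad \mbox{if } p \neq \infty, \qquad n_i(\infty) = \tfrac{1}{2} \ord_{\infty} R_i - \delta_i .$$
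Let $S_{ij}$ be the finite set of points $p \in \PP^1$ where $n_i(p) \neq n_j(p)$. Apart from $\infty$, these are the complex zeros and poles of $R_i/R_j$.

\begin{theorem} \label{thm rational}
Suppose that, for $i \neq j$, the ratio $R_i/R_j$ is not a square in $\CC(x)$. Let $Q_i$ be a real polynomial of degree at most $\delta_i$. If $f = \sum Q_i \sqrt{R_i}$ is not identically zero, then
$$Z(f) \leq \sum_{i=1}^k (\delta_i+1) - 1 + \sum_{i<j} \left( |S_{ij}| - 2 \right).$$
\end{theorem}

For instance, let the $P_i$ of Theorem~\ref{thm poly} be squarefree and pairwise non-proportional, and let $\alpha_i \in \ZZ + \frac{1}{2}$. Then a nonzero function $\sum Q_i P_i^{\alpha_i}$ has at most $\sum (\delta_i+1) - 1 + (2d-1) \binom{k}{2}$ zeros in $I$, however large the $|\alpha_i|$ are.

What we use about a square root is that its other branch is real as well. The argument therefore applies to other algebraic functions.

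\begin{theorem} \label{thm branches}
Let $m \geq 1$ and let $F(x,y) = y^n + a_1(x) y^{n-1} + \cdots + a_n(x)$ be a real polynomial with $\deg a_{\ell} \leq m \ell$. Suppose that $F(x,y) = \prod_{i=1}^n (y - \lambda_i(x))$ for $x \in I$, where the $\lambda_i$ are real-valued analytic functions. Let $\phi(x,y)$ be a real linear combination of monomials $x^a y^b$ with $a + mb \leq N$, and let $c_1, \ldots, c_n$ be real. If $f(x) = \sum c_i \, \phi(x, \lambda_i(x))$ is not identically zero, then
$$Z(f) \leq nN + m n^3 .$$
\end{theorem}

By Rellich's theorem \cite[Theorem II.6.1]{Kato}, the eigenvalues of a Hermitian pencil $A + xB$ can be labeled so as to be analytic on $\RR$. Taking $m=N=1$ and $\phi = y$ gives the statement in the abstract. Note that $\sum c_i \lambda_i$ can be an algebraic function of degree $n!$.

Functions of this type are called zero-dimensional Abelian integrals. Gavrilov and Movasati \cite{GM} bound their zeros in the case of a difference of two branches of the inverse of a polynomial. For Abelian integrals over plane ovals, a doubly exponential bound is proved in \cite{BNY}, and a polynomial bound appears in the recent preprint \cite{Abel}. We use none of these results.

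Here is the plan of the proofs. Write $f = \sum c_i v_i$. If $f$ has many real zeros, then we can find functions $w_j$, with poles at those zeros, for which the matrix $Y = \left( \int v_i w_j \, dz \right)$ has real periods. Since $dY$ has rank one, the function $u = \operatorname{tr} (\Im Y)^2$ is subharmonic. Since the poles are at zeros of $f$, the boundary values of $\Im Y$ along $I$ are nilpotent, so $u$ vanishes there. We show in Section~\ref{sec:max} that these two facts are incompatible. In Sections~\ref{sec:sqrt} and~\ref{sec:branches}, we count the linear conditions needed to build the $w_j$.

Some of these ideas are borrowed. Tensors $v \otimes w$, pairing a linear series with differentials, are familiar from the Petri map of Brill--Noether theory, and Lemma~\ref{laplacian} is an elementary identity of Bochner type. Bounding the excess of the number of zeros over the dimension by complex analysis on a slit plane goes back to Petrov \cite{Petrov}. The closest earlier statement in spirit is Eremenko's disconjugacy conjecture, proved by Karp and Purbhoo \cite{KP} using the methods of Mukhin, Tarasov and Varchenko \cite{MTV}. It says that, if a $k$-dimensional real space of polynomials has a real-rooted Wronskian, then its nonzero elements have at most $k-1$ zeros on any interval free of roots of that Wronskian. There too, the last Wronskian alone controls the real zeros.

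\section{Notation and background} \label{sec:notation}

We write $\PP^1$ for the Riemann sphere, with coordinate $z$. A meromorphic function $v$ on a conjugation invariant domain in $\CC$ is \newword{real} if $v(\bar{z}) = \overline{v(z)}$. If $X$ is a Riemann surface with an antiholomorphic involution $\sigma$, then a meromorphic function or $1$-form $\theta$ on $X$ is real if $\sigma^{\ast} \theta = \bar{\theta}$.

We need two facts about subharmonic functions; see \cite[Sections 2.3 and 3.6]{Ransford}. A subharmonic function on a connected Riemann surface which attains its maximum is constant. A subharmonic function on a punctured disc which is bounded near the puncture extends to a subharmonic function on the disc.

The following lemma gives the price of making periods real.

\begin{lemma} \label{periods}
Let $X$ be a compact connected Riemann surface of genus $g$, with an antiholomorphic involution $\sigma$. Let $X^{\circ}$ be a $\sigma$-invariant open set, obtained by removing from $X$ finitely many disjoint points and closed analytic arcs. Let $\Theta$ be a real vector space of real holomorphic $1$-forms on $X^{\circ}$. Suppose that the integral of each $\theta \in \Theta$ around each removed point or arc is a real number.

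Then, for $\theta$ in a subspace of $\Theta$ of codimension at most $g$, there is a harmonic function $H$ on $X^{\circ}$ with $dH = \Im \theta$ and $H \circ \sigma = -H$. This function is unique, and depends linearly on $\theta$.
\end{lemma}

\begin{proof}
The map $H_1(X^{\circ}) \to H_1(X)$ is onto, and its kernel is generated by the loops around the removed pieces. So the periods of the closed form $\Im \theta$ define a class in $H^1(X, \RR)$. Since $\sigma^{\ast} \Im \theta = - \Im \theta$, this class lies in the $(-1)$-eigenspace of $\sigma^{\ast}$. As $\sigma$ reverses orientation, both eigenspaces of $\sigma^{\ast}$ are isotropic for the intersection form, and therefore both have dimension $g$.

Thus $g$ linear conditions make $\Im \theta$ exact. Since $X^{\circ}$ is connected, $H \circ \sigma + H$ is constant for any primitive $H$, and it is zero for exactly one of them.
\end{proof}

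Note that $H$ vanishes at every point of $X^{\circ}$ which is fixed by $\sigma$.

\section{A subharmonic function built from real zeros} \label{sec:max}

Let $J \subset \RR$ be a compact interval, and let $U \subset \CC$ be an open rectangle which contains $J$ and is symmetric about $\RR$. Fix a real point $x_0 \in U \setminus J$. Let $v_1, \ldots, v_k$ be real holomorphic functions on $U$, let $c_1, \ldots, c_k$ be real numbers, and suppose that $f = \sum c_i v_i$ is not identically zero.

Let $\cP$ be the real vector space of rational functions
$$\psi(z) = \sum_x \sum_{\ell=1}^{\ord_x f} \frac{\rho_{x,\ell}}{(z-x)^{\ell}}, \qquad \rho_{x, \ell} \in \RR,$$
where $x$ runs over the zeros of $f$ in the interior of $J$. So $\dim \cP$ is the number of these zeros, counted with multiplicity, and $f \psi$ is holomorphic on $U$ for every $\psi \in \cP$. For a real holomorphic function $v$ on $U$, we write $\langle v, \psi \rangle$ for the real number $\sum_x \Res_x (v \psi \, dz)$. Observe that
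\begin{equation} \label{free relation}
\langle f, \psi \rangle = 0 \quad \mbox{for all } \psi \in \cP.
\end{equation}
We say that $\psi$ is \newword{balanced} if $\langle v_i, \psi \rangle = 0$ for all $i$.

Fix a balanced $\psi$, and fix functions
$$w_j = c_j \psi + \eta_j \qquad (1 \leq j \leq k),$$
where each $\eta_j$ is real and holomorphic on $U$. Because $\psi$ is balanced, the integral of $v_i w_j \, dz$ around $J$ is zero. So we may define functions on $U \setminus J$ by
$$h_{ij}(z) = \Im \int_{x_0}^z v_i w_j \, dz \qquad \mbox{and} \qquad u = \sum_{i,j} h_{ij} h_{ji}.$$
We have $h_{ij}(\bar{z}) = - h_{ij}(z)$. Hence $u(\bar{z}) = u(z)$, and $u$ vanishes at the real points of $U \setminus J$.

Our first lemma is purely local, and makes no use of reality.

\begin{lemma} \label{laplacian}
Let $v_i$ and $w_j$ be holomorphic on an open subset of $\CC$, and let $h_{ij}$ be real-valued functions with $d h_{ij} = \Im (v_i w_j \, dz)$. Then
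$$\Delta \sum_{i,j} h_{ij} h_{ji} = 2 \, \Big| \sum_j w_j \overline{v_j} \Big|^2 .$$
\end{lemma}

\begin{proof}
For holomorphic functions $y_1$ and $y_2$, we have $\nabla \Im y_1 \cdot \nabla \Im y_2 = \Re ( y_1' \overline{y_2'} )$. The $h_{ij}$ are harmonic, so
$$\Delta (h_{ij} h_{ji}) = 2 \, \nabla h_{ij} \cdot \nabla h_{ji} = 2 \Re \left( v_i w_j \, \overline{v_j w_i} \right) = 2 \Re \left( (w_j \overline{v_j}) \, \overline{(w_i \overline{v_i})} \right).$$
Now sum over $i$ and $j$.
\end{proof}

The next lemma is where we use that the poles of $\psi$ are real zeros of $f$.

\begin{lemma} \label{boundary}
For every $x \in J$, we have $u(z) \to 0$ as $z \to x$ in $U \setminus J$.
\end{lemma}

\begin{proof}
By the symmetry of $u$, we may assume that $\Im z > 0$. Set
$$A_i = \Im \int_{x_0}^z v_i \psi \, dz, \qquad B_{ij} = \Im \int_{x_0}^z v_i \eta_j \, dz,$$
so that $h_{ij} = A_i c_j + B_{ij}$. Expanding, and using $\sum c_i v_i = f$, we get
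\begin{equation} \label{expansion}
u = \Big( \Im \int_{x_0}^z f \psi \, dz \Big)^2 + 2 \sum_i A_i \, \Im \int_{x_0}^z f \eta_i \, dz + \sum_{i,j} B_{ij} B_{ji}.
\end{equation}
If $v$ is real and holomorphic on $U$, then
$$\Im \int_{x_0}^z v \, dz = \Im \int_x^z v \, dz = O \left( |z-x|^{1 + \ord_x v} \right).$$
Applying this to $f \psi$ and to $v_i \eta_j$, we see that the first and last terms of \eqref{expansion} tend to zero.

Let $\mu = \ord_x f \geq 0$. Then $\Im \int_{x_0}^z f \eta_i \, dz = O(|z-x|^{\mu+1})$. On the other hand, $v_i \psi$ has a pole of order at most $\mu$ at $x$, so $A_i = O(|z-x|^{-\mu})$ on the upper half of a small disc about $x$. The middle term of \eqref{expansion} is therefore $O(|z-x|)$.
\end{proof}

\begin{prop} \label{vanishing}
If $u$ extends to a subharmonic function on $\PP^1 \setminus J$, then $\psi = 0$.
\end{prop}

\begin{proof}
Set $u=0$ on $J$. By Lemma~\ref{boundary}, the resulting function is upper semicontinuous on $\PP^1$, so it has a maximum. If this maximum is positive, then it is attained off $J$. Otherwise it is zero, and is attained at $x_0$, which is also off $J$. In either case $u$ is constant on the connected set $\PP^1 \setminus J$.

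By Lemma~\ref{laplacian}, and since $\overline{v_j(z)} = v_j(\bar{z})$, the function
$$K(z, \zeta) = \sum_j w_j(z) v_j(\zeta)$$
vanishes whenever $\zeta = \bar{z}$ and $z$ is near $x_0$. But $K$ is holomorphic near $(x_0, x_0)$, so all of its Taylor coefficients there are zero. By analytic continuation,
$$\psi(z) f(\zeta) = - \sum_j \eta_j(z) v_j(\zeta)$$
as meromorphic functions on $U \times U$. Choosing $\zeta$ with $f(\zeta) \neq 0$, we see that $\psi$ has no poles. So $\psi = 0$.
\end{proof}

We will use Proposition~\ref{vanishing} as follows. Suppose that, for every $\psi$ in a subspace of $\cP$ of codimension at most $M$, the function $\psi$ is balanced and the $w_j$ can be chosen so that $u$ extends. Then this subspace is zero, so $\dim \cP \leq M$. If $M$ does not depend on $J \subset I$, then $Z(f) \leq M$.

\section{Sums of square roots} \label{sec:sqrt}

In this section we prove Theorems~\ref{thm rational} and~\ref{thm poly}. We use the notation of Theorem~\ref{thm rational}. Let $S$ consist of $\infty$ and all of the zeros and poles of the $R_i$. Fix a compact interval $J \subset I$, and take the rectangle $U$ small enough that it avoids $S$. Let $r_i$ be the branch of $\sqrt{R_i}$ on $U$ which is positive on $J$. We apply Section~\ref{sec:max} with $v_i = Q_i r_i$ and $c_i = 1$.

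\subsection{The functions $w_j$}

Let $\cP_0 \subseteq \cP$ be the subspace cut out by the equations
\begin{equation} \label{moments}
\langle z^{\ell} r_j, \psi \rangle = 0 \qquad (1 \leq j \leq k, \ 0 \leq \ell \leq \delta_j).
\end{equation}
Since $f$ is a nontrivial linear combination of the functions $z^{\ell} r_j$, equation \eqref{free relation} gives a linear relation among these conditions. So $\cP_0$ has codimension at most $\sum (\delta_j+1) - 1$. Every element of $\cP_0$ is balanced.

For $\psi \in \cP_0$, let $\omega_j$ be the sum of the principal parts of $r_j \psi$ at its poles in $J$. This is a real rational function. Its expansion at infinity is $\sum_{\ell \geq 0} \langle z^{\ell} r_j, \psi \rangle z^{-\ell-1}$. So, by \eqref{moments}, the form $\omega_j \, dz$ is holomorphic on $\PP^1 \setminus J$ and vanishes to order at least $\delta_j$ at $\infty$. We set
$$w_j = \omega_j / r_j .$$
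Then $w_j - \psi$ is real and holomorphic on $U$, as required, and $w_j$ depends linearly on $\psi$. We must extend the functions $h_{ij} h_{ji}$, which come from the forms
$$\theta_{ij} = v_i w_j \, dz = Q_i \, \frac{r_i}{r_j} \, \omega_j \, dz.$$

The diagonal terms cost nothing. The form $\theta_{ii} = Q_i \omega_i \, dz$ is holomorphic on the simply connected set $\PP^1 \setminus J$, so $h_{ii}$ extends to a harmonic function there.

\subsection{The contribution of a pair of radicands}

Fix $i \neq j$. Let $\pi : X \to \PP^1$ be the compact Riemann surface of $t^2 = R_i/R_j$. By hypothesis it is connected; let $g$ be its genus. It carries the commuting involutions $\iota(z,t) = (z,-t)$ and $\sigma(z,t) = (\bar{z}, \bar{t})$. We identify $U$ with the sheet over $U$ on which $t = r_i/r_j$. Put $X^{\circ} = X \setminus \pi^{-1}(J \cup S_{ij})$.

\begin{prop} \label{pair}
For $\psi$ in a subspace of $\cP_0$ of codimension at most $|S_{ij}| - 2$, the functions $h_{ij}$ and $h_{ji}$ extend to harmonic functions $H_{ij}$ and $H_{ji}$ on $X^{\circ}$ such that
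\begin{enumerate}
\item both functions change sign under $\iota$, and
\item the product $H_{ij} H_{ji}$ is bounded near each point of $\pi^{-1}(S_{ij})$.
\end{enumerate}
\end{prop}

\begin{proof}
The forms $\theta_{ij} = Q_i t \, \omega_j \, dz$ and $\theta_{ji} = Q_j t^{-1} \omega_i \, dz$ are real meromorphic forms on $X$, and they change sign under $\iota$. Let $q \in X$ lie over $p \notin J$, with ramification index $e \in \{ 1,2 \}$. From the definition of $n_i$ and our description of $\omega_j \, dz$, we have
\begin{equation} \label{orders}
\ord_q \theta_{ij} \geq e \left( n_i(p) - n_j(p) \right) + e - 1,
\end{equation}
and likewise with $i$ and $j$ exchanged. In particular, both forms are holomorphic on $X^{\circ}$, and at most one of them has poles over any given point of $S_{ij}$.

The map $\pi$ is branched over those $p$ for which $n_i(p) - n_j(p)$ is not an integer. There are $2g+2$ such points. We sort the remaining points of $S_{ij}$ into three types:
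\begin{enumerate}
\item[(a)] real points whose two preimages are fixed by $\sigma$,
\item[(b)] real points whose two preimages are exchanged by $\sigma$, and
\item[(c)] non-real points, which come in conjugate pairs.
\end{enumerate}
Let there be $s_a$ points of type (a), $s_b$ points of type (b) and $s_c$ pairs of type (c). Thus
\begin{equation} \label{tally}
|S_{ij}| - 2 = 2g + s_a + s_b + 2 s_c.
\end{equation}
We impose linear conditions on $\psi$ in three rounds.

\emph{Residues.} We first arrange that the integrals of $\theta_{ij}$ and $\theta_{ji}$ around the components of $X \setminus X^{\circ}$ are real. Around the two arcs over $J$, they are zero because $\psi$ is balanced. Around a ramification point, they are zero because that point is fixed by $\iota$.

Over any other $p \in S_{ij}$, one of the two forms is holomorphic, and the other has residues $\rho$ and $-\rho$ at the two preimages of $p$. We need $\Re \rho = 0$. The residues over $\bar{p}$ are $\pm \bar{\rho}$, so one condition serves for both $p$ and $\bar{p}$. If $p$ has type (b), then $\bar{\rho} = -\rho$, and no condition is needed. This round costs at most $s_a + s_c$ conditions.

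\emph{Periods.} We may now apply Lemma~\ref{periods} to each of the two forms. At a cost of at most $2g$ conditions, we obtain primitives $H_{ij}$ and $H_{ji}$ of $\Im \theta_{ij}$ and $\Im \theta_{ji}$ on $X^{\circ}$ which change sign under $\sigma$. They vanish at $x_0$, so they extend $h_{ij}$ and $h_{ji}$. The function $-H_{ij} \circ \iota$ is another primitive of $\Im \theta_{ij}$ which changes sign under $\sigma$, so it equals $H_{ij}$. The same holds for $H_{ji}$, and we have (1).

\emph{Values.} Let $q$ lie over $p \in S_{ij}$, and let $\tau$ be a local coordinate centered at $q$. Set $\nu = e \, |n_i(p) - n_j(p)|$, a positive integer. Suppose that $n_i(p) > n_j(p)$; the other case is symmetric. By \eqref{orders}, the form $\theta_{ij}$ vanishes to order at least $\nu$ at $q$, while $\theta_{ji}$ has a pole of order at most $\nu$. So $H_{ij}$ extends harmonically over $q$, and
$$H_{ij} = H_{ij}(q) + O(|\tau|^{\nu+1}), \qquad H_{ji} = O(|\tau|^{-\nu}).$$
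The product is therefore bounded near $q$ as soon as $H_{ij}(q) = 0$. This is a linear condition on $\psi$, and it implies the corresponding conditions at $\iota(q)$, $\sigma(q)$ and $\iota \sigma (q)$. It holds automatically if $q$ is fixed by $\iota$ or by $\sigma$, that is, if $p$ is a branch point or has type (a). This round costs at most $s_b + s_c$ conditions, and gives (2).

By \eqref{tally}, the three rounds together cost at most $|S_{ij}|-2$ conditions.
\end{proof}

\subsection{Proofs of the first two theorems}

\begin{proof}[Proof of Theorem~\ref{thm rational}]
Let $\psi \in \cP_0$ lie in the subspace of Proposition~\ref{pair} for every pair $i<j$. Such $\psi$ form a subspace of $\cP$ of codimension at most
$$M = \sum_i (\delta_i+1) - 1 + \sum_{i<j} \left( |S_{ij}|-2 \right).$$
By Proposition~\ref{pair}, each product $H_{ij} H_{ji}$ descends to a smooth function on $\PP^1 \setminus (J \cup S_{ij})$ which is bounded near $S_{ij}$. So $u$ extends to a smooth function on $\PP^1 \setminus (J \cup S)$ which is bounded near $S$.

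We check that this extension is subharmonic. Given a point outside $J \cup S$, join it to $x_0$ by a path avoiding $J \cup S$, and continue all of $r_1, \ldots, r_k$ along that path. This continues all of the $v_i$, $w_j$ and $h_{ij}$ at once. Near the given point, we still have $u = \sum h_{ij} h_{ji}$ and $d h_{ij} = \Im (v_i w_j \, dz)$, so $\Delta u \geq 0$ by Lemma~\ref{laplacian}.

The points of $S$ are thus removable singularities, and $u$ extends to a subharmonic function on $\PP^1 \setminus J$. By Proposition~\ref{vanishing}, $\psi=0$. Hence $\dim \cP \leq M$ for every $J \subset I$, and $Z(f) \leq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm poly}]
The case $k=1$ is clear, so let $k \geq 2$. Pull the square factors out of each $P_i$; they have no zeros on $I$. Then combine terms whose squarefree parts are proportional. We obtain an expression $f = \sum_{i=1}^{k'} \widetilde{Q}_i \sqrt{R_i}$ with $k' \leq k$, where the $R_i$ are squarefree polynomials, positive on $I$ and pairwise non-proportional. In particular, no ratio $R_i/R_j$ with $i \neq j$ is a square.

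Let $d_i$ be whichever of $\deg R_i$ and $\deg R_i + 1$ has the parity of $d$. Then $d_i \leq d$, and $\deg \widetilde{Q}_i \leq \delta_i$ where $\delta_i = \delta + (d-d_i)/2$. With this choice of $\delta_i$,
$$n_i(\infty) = - \delta - \frac{d}{2} + \frac{d_i - \deg R_i}{2}.$$
So $\infty$ can lie in $S_{ij}$ only if $d_i > \deg R_i$ or $d_j > \deg R_j$, and we deduce that $|S_{ij}| \leq d_i + d_j$. Theorem~\ref{thm rational} gives
$$Z(f) \leq k'(\delta+1) - 1 + \sum_{i=1}^{k'} \left( \frac{d-d_i}{2} + (k'-1)(d_i-1) \right).$$
If $k' \geq 2$, then each summand is increasing in $d_i$, so it is at most $(k'-1)(d-1)$, and the result follows from $k' \leq k$. If $k'=1$, then $Z(f) \leq \delta + d/2$, which is less than the claimed bound.
\end{proof}

\begin{example} \label{lower}
We show that a sum of the form \eqref{basic sum} can have on the order of $kd$ zeros. Let $k = 2 \kappa$, $d = 2 \delta + 1$ and $I = (0,1)$. The functions $x^{\ell} \sqrt{x+i}$, for $1 \leq i \leq \kappa$ and $0 \leq \ell \leq \delta$, are linearly independent. So some nonzero combination $\sum Q_i \sqrt{x+i}$ vanishes at any $\kappa(\delta+1)-1$ given points of $I$. For a large constant $L$, we have on $I$
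$$Q_i \sqrt{x+i} = \sqrt{(Q_i+L)^2 (x+i)} - \sqrt{L^2 (x+i)}.$$
This gives a signed sum of $k$ square roots, with radicands of degree at most $d$, which has at least $k(d+1)/4 - 1$ distinct zeros.
\end{example}

\begin{remark}
Around a zero or pole of a radicand, $\theta_{ij}$ and $\theta_{ji}$ are multiplied by $\pm 1$, and multiplication by a real number commutes with taking imaginary parts. For cube roots, or for arbitrary real exponents, the multipliers are not real and $h_{ij} h_{ji}$ does not descend to $\PP^1$. We do not prove a quadratic bound in those cases.
\end{remark}

\section{Algebraic functions with real branches} \label{sec:branches}

We now prove Theorem~\ref{thm branches}. The double covers of the previous section are replaced by a single fiber product.

The condition $\deg a_{\ell} \leq m \ell$ says that the roots of $F(z,y)$ are $O(|z|^m)$ as $z \to \infty$. It therefore passes to the squarefree part of $F$. Combining equal branches, we may assume that $F$ is squarefree.

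Let $C$ be the disjoint union of the compact Riemann surfaces of the irreducible factors of $F$ over $\CC$. It has a map $\pi : C \to \PP^1$ of degree $n$, and an antiholomorphic involution $\sigma$ coming from conjugation of $z$ and $y$. Let $D$ be the normalization of $C \times_{\PP^1} C$, with its projections $\pi_1$ and $\pi_2$ to $C$ and its induced involution, which we also call $\sigma$. We write $g(D)$ for the sum of the genera of the components of $D$.

\begin{lemma} \label{genus}
We have $g(D) \leq mn(n-1)^2$.
\end{lemma}

\begin{proof}
For $p \in \PP^1$, let $b_p = n - |\pi^{-1}(p)|$. The discriminant of $F$ with respect to $y$ is a nonzero section of $\mathcal{O}(mn(n-1))$; near $\infty$ we use the fiber coordinate $y/z^m$. This section vanishes to order at least $b_p$ at $p$. So $\sum b_p \leq mn(n-1)$.

The monodromy of $C$ around $p$ is a product of $b_p$ transpositions. A transposition of $n$ objects acts on the $n^2$ ordered pairs as a product of $2n-2$ transpositions. So the total ramification of $D \to \PP^1$ is at most $(2n-2) \sum b_p$. By the Riemann--Hurwitz formula, applied to each component, $g(D)$ is at most half of the total ramification.
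\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm branches}]
Fix a compact interval $J \subset I$, and take $U$ so small that the $\lambda_i$ extend to real holomorphic functions on $U$. These functions are distinct, so they have distinct germs at every point of $U$. Hence $\pi^{-1}(U)$ is a disjoint union of sheets $U_1, \ldots, U_n$, each preserved by $\sigma$. Likewise, $D$ has $n^2$ sheets $U_{ij}$ over $U$, each preserved by $\sigma$. In particular, $\sigma$ preserves every component of $D$.

For a meromorphic function $\gamma$ on $C$, write $\gamma_i$ for its restriction to $U_i \cong U$. We apply Section~\ref{sec:max} with $k=n$ and $v_i = \phi_i$.

Let $E$ be the divisor $N \pi^{\ast}(\infty)$ on $C$, and let $L(E)$ be the space of meromorphic functions with poles bounded by $E$. This space contains $\phi$, has dimension at most $nN+n$, and has a basis of real functions. We ask that $\psi \in \cP$ be balanced, and that
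\begin{equation} \label{serre}
\sum_{i=1}^n c_i \langle \gamma_i, \psi \rangle = 0 \quad \mbox{for every real } \gamma \in L(E).
\end{equation}
By \eqref{free relation}, being balanced is at most $n-1$ conditions, and \eqref{serre} holds automatically for $\gamma = \phi$. So we have imposed at most $nN + 2n - 2$ conditions.

By Serre duality, \eqref{serre} implies that there is a meromorphic $1$-form $w$ on $C$ which has the same principal parts as $c_j \psi \, dz$ on $U_j$, has no other poles, and vanishes on the divisor $E$. Averaging $w$ with $\overline{\sigma^{\ast} w}$, we may take $w$ to be real. Making this choice on a basis, we may take $w$ to depend linearly on $\psi$. Let $w_j \, dz$ be the restriction of $w$ to $U_j$.

The form $\theta = \pi_1^{\ast} \phi \cdot \pi_2^{\ast} w$ on $D$ is real, and restricts to $v_i w_j \, dz$ on $U_{ij}$. Over $\infty$, the zeros of $\pi_2^{\ast} w$ cancel the poles of $\pi_1^{\ast} \phi$. So $\theta$ is holomorphic on the complement $D^{\circ}$ of the $n^2$ arcs over $J$. Its integral around each of these arcs is zero, since $\psi$ is balanced. We apply Lemma~\ref{periods} to each component of $D$. After at most $g(D)$ further conditions on $\psi$, there is a harmonic function $H$ on $D^{\circ}$ with $dH = \Im \theta$ and $H \circ \sigma = -H$. It vanishes at every point over $x_0$, so it restricts to $h_{ij}$ on $U_{ij} \cap D^{\circ}$.

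For $z \notin J$ which is not a branch value of $\pi$, set
$$u(z) = \sum_{p, q \in \pi^{-1}(z)} H(p,q) H(q,p).$$
This extends the function $u$ of Section~\ref{sec:max}. Labeling the sheets locally and applying Lemma~\ref{laplacian}, we see that $u$ is subharmonic away from $\infty$ and the branch values. It is bounded near those finitely many points, because $H$ is continuous on $D^{\circ}$. So $u$ extends to a subharmonic function on $\PP^1 \setminus J$, and $\psi = 0$ by Proposition~\ref{vanishing}.

Counting our conditions and using Lemma~\ref{genus}, we conclude that
$$Z(f) \leq nN + 2n - 2 + mn(n-1)^2 \leq nN + mn^3,$$
as desired.
\end{proof}

\end{document}
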